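\documentclass[reqno,11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Sz}{\mathbf{Sz}}
\newcommand{\ovl}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Inverse scattering for CMV matrices]
{Inverse scattering for CMV matrices: an elementary proof of the
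uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golinskii, Kheifets, Peherstorfer and Yuditskii proved that an
absolutely continuous CMV matrix of the Szeg\H{o} class is determined
by its scattering function exactly when it is regular in the sense of
Arov. Their proof rests on the Adamyan--Arov--Krein theory. We give a
short proof of the full theorem which uses neither that theory nor
Hankel and Toeplitz operators. The main tool is the fact that a
function with positive real part is determined, up to a positive
factor, by its boundary argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha_{-1}$ be a point of the unit circle $\bbT$, and let
$\alpha_0,\alpha_1,\ldots$ be points of the open unit disk $\bbD$. The
{\it CMV matrix} with these parameters is the unitary operator
$$
\fA=\bigl([-\alpha_{-1}]\oplus A_1\oplus A_3\oplus\cdots\bigr)
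\bigl(A_0\oplus A_2\oplus\cdots\bigr),\qquad
A_n=\begin{bmatrix}\ovl\alpha_n&\rho_n\\ \rho_n&-\alpha_n\end{bmatrix},
$$
on $\ell^2(\mathbb Z_+)$, where $\rho_n=(1-|\alpha_n|^2)^{1/2}$. We
follow the conventions of \cite{GKPY}, so $\alpha_{-1}$ is a free
parameter, and we abbreviate $\tau=\ovl\alpha_{-1}$. Relations on
$\bbT$ hold almost everywhere with respect to the normalized Lebesgue
measure $m$.

\subsection{Spectral data}

For a finite positive measure $\mu$ on $\bbT$ put
$$
R_\mu(z)=\int_\bbT\frac{t+z}{t-z}\,\mu(dt),\qquad z\in\bbD .
$$
Let $\sigma=wm+\sigma_s$, with $\sigma_s$ singular, be the spectral
measure of $\fA$ at the first basis vector. The matrix is
{\it absolutely continuous} if $\sigma_s=0$. It is of the
{\it Szeg\H{o} class} $\Sz$ if $\sum|\alpha_n|^2<\infty$.

Two classical theorems translate matrices into measures. By
Verblunsky's theorem, $\fA\mapsto(\sigma,\tau)$ is a bijection onto the
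pairs formed by a probability measure of infinite support and a point
of $\bbT$. By Szeg\H{o}'s theorem, $\fA\in\Sz$ if and only if
$\log w\in L^1$. See \cite[Sections 1.7, 2.3, 4.2]{Simon}; conjugation
by $\operatorname{diag}(1,-\tau,1,-\tau,\ldots)$ reduces $\fA$ to the
case $\alpha_{-1}=-1$ treated there.

Write $R=R_\sigma$, and define $\phi:\bbD\to\bbD$, $\phi(0)=0$, by
\begin{equation}\label{R}
R=\frac{1-\tau\phi}{1+\tau\phi},\qquad\text{so that}\qquad
w=\Re R=\frac{1-|\phi|^2}{|1+\tau\phi|^2}\quad\text{on }\bbT .
\end{equation}

\subsection{The scattering function}\label{direct}

A pair $(\phi,\psi)$ of $H^\infty$ functions is
{\it $\gamma$-generating} if $\phi(0)=0$, $\psi$ is outer, $\psi(0)>0$,
and $|\phi|^2+|\psi|^2=1$ on $\bbT$. Since $1+\tau\phi$ is outer,
\eqref{R} shows that $\log w\in L^1$ exactly when $\phi$ can be
completed to such a pair. Conversely, for any such pair and any
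$\tau\in\bbT$, the function $R$ in \eqref{R} has positive real part and
$R(0)=1$, so it equals $R_\sigma$ for a probability measure $\sigma$.
Thus {\it matrices $\fA\in\Sz$ correspond bijectively to triples
$(\phi,\psi,\tau)$ with $(\phi,\psi)$ $\gamma$-generating and
$\tau\in\bbT$.}

The function $D=\psi/(1+\tau\phi)$ is the outer function in $H^2$ with
$|D|^2=w$ and $D(0)>0$. The {\it scattering function} of $\fA$ is
\begin{equation}\label{s}
s=-\tau\,\frac{D}{\ovl D}
 =-\frac{\psi}{\ovl\psi}\,\frac{\tau+\ovl\phi}{1+\tau\phi}.
\end{equation}
We shall work with the outer function $F_\fA=\tau D^2\in H^1$. It
satisfies
\begin{equation}\label{FA}
w=|F_\fA|,\qquad s=-\frac{F_\fA}{|F_\fA|},\qquad
\tau=\frac{F_\fA(0)}{|F_\fA(0)|}.
\end{equation}

\subsection{Objective and earlier work}

The inverse scattering problem asks for $\fA$ when $s$ is given.
Golinskii, Kheifets, Peherstorfer and Yuditskii settled existence and
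uniqueness for this problem in \cite[Theorem 3.1]{GKPY}; see
\cite{GKPY0} for an earlier version. Our objective is a simple proof of
their result, which is Theorem \ref{main} below. Their further theorems
on transformation operators are not treated here.

The proof in \cite{GKPY} quotes three results of the
Adamyan--Arov--Krein theory \cite{AAK}: the parametrization of an
arbitrary indeterminate Nehari problem by a regular pair, the absolute
continuity of the measures attached to a regular pair, and the
description of canonical symbols by Toeplitz kernels
\cite[Theorems 2.7, 2.6 and Proposition 2.10]{GKPY}. We replace all
three by one elementary statement, Lemma \ref{fact}. It says that every
solution $f\ne s$ of the Nehari problem for a unimodular function $s$
has the form $s+2F/k$, with $F$ and $k$ unique up to a common factor.

Several ingredients are known. The existence half of Lemma \ref{fact} is
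an argument of Koosis, in the spirit of Helson and Szeg\H{o}. It appears
in Garnett's proof of the Adamyan--Arov--Krein parametrization
\cite[Chapter IV, Section 5]{Garnett}, which is the closest earlier
argument and also contains the substance of the ``if'' part of
Proposition \ref{crit}. That proposition is essentially Sarason's
description of regular pairs by exposed points of the unit ball of
$H^1$ \cite{Sarason}. The treatment of inner factors in part (3) of
Theorem \ref{main} comes from de Leeuw and Rudin \cite{dLR}, and the
same multipliers are used in \cite{GKPY}. Measures whose function $D$ is
determined by its argument were studied by Bloomfield, Jewell and
Hayashi \cite{BJH} and, in connection with Verblunsky coefficients and
the Nehari problem, by Kasahara and Bingham \cite{KB}.

The additional step here is to use the {\it uniqueness} half of Lemma
\ref{fact}. The proofs known to us that regularity implies absolute
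continuity and uniqueness go through the Adamyan--Arov--Krein theorems
or through functional model spaces. Below, both conclusions come from
comparing two representations of a single function. Moreover, we never
have to construct a regular pair for a general indeterminate problem.
So we need neither the resolvent limits of \cite{AAK} nor the extremal
problem that takes their place in \cite{Garnett}.

\section{The Nehari problem and regularity}

Let $\cC$ be the set of analytic functions $k$ in $\bbD$ with
$\Re k\ge0$, imaginary constants included. We use the following
textbook facts \cite[Chapters I and II]{Garnett}.

\begin{itemize}
\item[(a)] The Smirnov class $N^+$ consists of $0$ and the products of
an inner and an outer function. It is an algebra, its nonzero elements
have finite nonzero boundary values a.e., and $N^+\cap L^p=H^p$.
Products and quotients of outer functions are outer. An $H^1$ function
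that is real on $\bbT$ is constant.
\item[(b)] The elements of $\cC$ are the functions $k=i\beta+R_\mu$
with $\beta$ real and $\mu\ge0$. The absolutely continuous part of
$\mu$ is $(\Re k)\,m$; in particular $\Re k\in L^1$. Every nonzero
$k\in\cC$ is outer.
\item[(c)] The Poisson integral and passage to boundary values are
mutually inverse maps between $L^\infty$ and the bounded harmonic
functions in $\bbD$.
\end{itemize}

\begin{problem}[Nehari]
For $h$ in the unit ball of $L^\infty$, find the set
$$
\cN(h)=\{f\in h+H^\infty:\ \|f\|_\infty\le1\}.
$$
\end{problem}

The problem is {\it indeterminate} if this convex set has more than one
element. Clearly $\cN(s)=\cN(h)$ for every solution $s$.

\begin{definition}\label{reg}
For a $\gamma$-generating pair $(\phi,\psi)$ put
\begin{equation}\label{sE}
s_\cE=-\frac{\psi}{\ovl\psi}\,\frac{\cE+\ovl\phi}{1+\cE\phi},
\qquad \cE\in H^\infty,\quad \|\cE\|_\infty\le1 .
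\end{equation}
The pair is {\it Arov-regular} if these functions make up the whole
solution set of a Nehari problem. In that case the functions $s_\tau$
with constant $\tau\in\bbT$ are called {\it canonical}. A matrix
$\fA\in\Sz$ is {\it regular} if its pair is Arov-regular.
\end{definition}

These are the definitions of \cite{GKPY}. We need one more.

\begin{definition}
For a unimodular function $s$ on $\bbT$ let
$$
\cK(s)=\{F\in H^1:\ F\not\equiv0,\quad F=-s|F|\ \text{ on }\bbT\}.
$$
We call $\cK(s)$ a {\it ray} if it consists of the positive multiples
of one function. A pair $(F,k)\in\cK(s)\times\cC$ is {\it admissible}
if $\Re k\ge|F|$ on $\bbT$.
\end{definition}

\begin{lemma}\label{fact}
Let $s$ be unimodular. The elements of $\cN(s)$ other than $s$ are
exactly the functions
$$
f=s+\frac{2F}{k},\qquad (F,k)\ \text{admissible}.
$$
The function $f$ determines $(F,k)$ up to a common positive constant
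factor.
\end{lemma}

\begin{proof}
Let $(F,k)$ be admissible. On $\bbT$ we have $f=s\,(k-2|F|)/k$, and
$\Re k\ge|F|$ means that $k$ is at least as close to $2|F|$ as to $0$.
Hence $|f|\le1$. Since $k$ is outer, $2F/k\in N^+\cap L^\infty=H^\infty$.
So $f\in\cN(s)$, and $f\ne s$.

Conversely, let $f=s+g\in\cN(s)$ with $g\not\equiv0$, and write
$g=-s|g|e^{-iv}$ on $\bbT$. The inequality $|f|\le1$ reads
$$
0<|g|\le2\cos v,
$$
so we may take $|v|<\pi/2$. Put
$$
k(z)=\exp\Bigl(i\int_\bbT\frac{t+z}{t-z}\,v(t)\,m(dt)\Bigr),
\qquad F=\frac{gk}{2}.
$$
The argument of $k$ is the Poisson integral of $v$. Therefore
$k\in\cC$, $F\in N^+$, and $k=|k|e^{iv}$ on $\bbT$. It follows that
$$
F=-s|F|,\qquad 0<|F|\le|k|\cos v=\Re k\qquad\text{on }\bbT .
$$
As $\Re k\in L^1$, we get $F\in H^1$. Thus $(F,k)$ is admissible and
$g=2F/k$.

Let $(F_1,k_1)$ be another admissible pair with $g=2F_1/k_1$. Then
$k_1=2|F_1/g|\,e^{iv}$ on $\bbT$. In particular $k_1$ is not an
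imaginary constant, so $\Re k_1>0$ in $\bbD$. The principal argument of
$k_1$ is thus a bounded harmonic function with boundary values $v$, and
by (c) it equals $\arg k$. The analytic function $k_1/k$ is positive
in $\bbD$, hence a constant $c>0$, and $F_1=cF$.
\end{proof}

\begin{proposition}\label{crit}
A matrix $\fA\in\Sz$ with scattering function $s$ is regular if and
only if it is absolutely continuous and $\cK(s)$ is a ray.
\end{proposition}

\begin{proof}
We first put the family \eqref{sE} in the form of Lemma \ref{fact}. By
\eqref{s}, $s_\tau=s$. When $\cE$ runs over the remaining functions of
the unit ball of $H^\infty$, the function $C=(\tau+\cE)/(\tau-\cE)$
runs over $\cC$. From \eqref{R}, \eqref{sE} and $1-|\phi|^2=|\psi|^2$ we
obtain
$$
R+C=\frac{2\tau(1+\cE\phi)}{(1+\tau\phi)(\tau-\cE)},\qquad
s_\cE-s=\frac{\psi^2(\tau-\cE)}{(1+\tau\phi)(1+\cE\phi)}
=\frac{2F_\fA}{R+C}.
$$
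The pairs $(F_\fA,R+C)$ are admissible by \eqref{R} and \eqref{FA}. So
all $s_\cE$ lie in $\cN(s)$, and by Lemma \ref{fact} regularity of
$\fA$ is equivalent to the following property:
\begin{equation}\label{star}
\text{every admissible pair equals $(cF_\fA,\,c(R+C))$ for some $c>0$,
$C\in\cC$.}
\end{equation}

Assume \eqref{star}. For each $F\in\cK(s)$ the pair $(F,R_{|F|m})$ is
admissible, so $F=cF_\fA$. Hence $\cK(s)$ is a ray. For $F=F_\fA$ we
have $c=1$, and so $R_{wm}=R+C$. At the origin this gives
$\int_\bbT w\,dm=1+\Re C(0)\ge1$, that is, $\sigma_s=0$.

Now assume that $\sigma_s=0$ and that $\cK(s)$ is a ray. After division
by a positive constant, an admissible pair has the form $(F_\fA,k)$.
Write $k=i\beta+R_\mu$. Then $\mu\ge(\Re k)\,m\ge wm=\sigma$, so
$k-R=i\beta+R_{\mu-\sigma}\in\cC$. This is \eqref{star}.
\end{proof}

\section{Uniqueness for the inverse problem}

By a {\it solution} of the inverse problem for a unimodular function
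$s$ we mean an absolutely continuous matrix $\fA\in\Sz$ with scattering
function $s$.

\begin{lemma}\label{dict}
The map $\fA\mapsto F_\fA$ is a bijection from the solutions for $s$
onto the outer functions $F\in\cK(s)$ with $\|F\|_1=1$.
\end{lemma}

\begin{proof}
By \eqref{FA}, $F_\fA$ is such a function, and it determines
$(\sigma,\tau)$. Conversely, given $F$, let $\fA$ be the matrix with
$\sigma=|F|m$ and $\tau=F(0)/|F(0)|$. It belongs to $\Sz$ because
$\log|F|\in L^1$. The outer functions $F_\fA$ and $F$ have the same
modulus on $\bbT$ and the same argument at $0$, so they coincide. The
scattering function of $\fA$ is therefore $-F/|F|=s$.
\end{proof}

\begin{theorem}[Golinskii--Kheifets--Peherstorfer--Yuditskii]\label{main}\
\begin{enumerate}
\item A regular CMV matrix is absolutely continuous and has a canonical
scattering function.
\item A canonical function is the scattering function of exactly one
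absolutely continuous CMV matrix of the Szeg\H{o} class. This matrix is
regular.
\item If a unimodular function solves an indeterminate Nehari problem
and is not canonical, then it is the scattering function of infinitely
many (in fact, a continuum of) absolutely continuous CMV matrices of
the Szeg\H{o} class.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Absolute continuity is contained in Proposition \ref{crit}. The
scattering function is $s_\tau$, which is canonical by definition.

(2). Let $s=s_\tau$ for an Arov-regular pair $(\phi,\psi)$ and
$\tau\in\bbT$. The matrix $\fA$ attached to $(\phi,\psi,\tau)$ in
Section \ref{direct} is regular and has scattering function $s$. By
Proposition \ref{crit}, $\fA$ is absolutely continuous and $\cK(s)$ is a
ray. A ray contains only one function of norm one, so by Lemma
\ref{dict} there is no other solution.

(3). Let $s$ be the given function. Since $\cN(s)\ne\{s\}$, Lemma
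\ref{fact} shows that $\cK(s)$ is not empty.

Suppose that all elements of $\cK(s)$ are outer, and let
$F_1,F_2\in\cK(s)$. Their sum lies in $\cK(s)$, so it is outer. Then
$F_1/(F_1+F_2)$ belongs to $N^+$ and has boundary values in $(0,1)$, and
by (a) it is constant. Thus $\cK(s)$ is a ray of outer functions. Lemma
\ref{dict} provides a solution for $s$, which is regular by Proposition
\ref{crit}. By (1), $s$ is canonical, contrary to the hypothesis.

Hence some $F\in\cK(s)$ has the form $F=\theta G$, with $G\in H^1$
outer and $\theta$ inner and nonconstant. For $\omega\in\bbT$ put
$$
F_\omega=\ovl\omega\,(1+\omega\theta)^2\,G .
$$
This is an outer $H^1$ function, since $1+\omega\theta$ is a bounded
nonzero element of $\cC$. On $\bbT$ it equals $|1+\omega\theta|^2F$, so
$F_\omega\in\cK(s)$. If $F_\omega$ and $F_{\omega'}$ are proportional,
then so are the polynomials $(1+\omega\zeta)^2$ and
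$(1+\omega'\zeta)^2$, because $\theta$ takes infinitely many values.
This forces $\omega=\omega'$. By Lemma \ref{dict}, the functions
$F_\omega/\|F_\omega\|_1$, $\omega\in\bbT$, give pairwise distinct
solutions.
\end{proof}

\begin{corollary}\label{cor}
Let $\fA\in\Sz$ be absolutely continuous, with scattering function $s$.
If $\fA$ is regular, it is the only solution for $s$. Otherwise there
is a continuum of solutions.
\end{corollary}

\begin{proof}
The first statement follows from (1) and (2). If $\fA$ is not regular,
then $s$ is not canonical, by (2). Since $\cN(s)$ contains
$s+2F_\fA/R\ne s$, part (3) applies.
\end{proof}

\begin{remark}
The known sufficient condition $1/w\in L^1$ for regularity of an
absolutely continuous $\fA$ \cite[Theorem 2.8]{GKPY} follows at once.
Let a second solution have data $\tau'$, $D'$, and choose $\lambda$ with
$\lambda^2=\tau'/\tau$. Since $1/D\in H^2$, the function $\lambda D'/D$
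belongs to $H^1$. By \eqref{s} it is real on $\bbT$, hence constant. The
normalizations give $D'=D$ and then $\tau'=\tau$, and Corollary
\ref{cor} shows that $\fA$ is regular. This condition holds for the
spectral measures of the Helson--Szeg\H{o} and strong Szeg\H{o} classes
considered in \cite{GKPY}.
\end{remark}

\begin{example}
Take $s(t)=-t$; compare \cite[Example 3.4]{GKPY}. A nonzero $F\in H^1$
lies in $\cK(s)$ when $\bar tF\ge0$, that is, when
$$
F(z)=\ovl b+az+bz^2,\qquad a\ge2|b|,\quad a>0 .
$$
This polynomial is outer exactly when $a=2|b|$. By Lemma \ref{dict} the
complete list of solutions is
$$
\sigma(dt)=\tfrac12\,|1+\omega t|^2\,m(dt),\qquad \alpha_{-1}=\omega,
\qquad\omega\in\bbT .
$$
Each value of $\alpha_{-1}$ occurs once, so part (3) of Theorem
\ref{main} would fail if this parameter were fixed in advance.
\end{example}

\end{document}
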